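\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\alg}{\mathrm{a}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Ordered Rings without Real Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
By a theorem of B.\,H.~Neumann from 1949, every ordered division ring embeds in an ordered algebra over the real numbers. We settle the same embedding problem for ordered rings, ordered domains, $f$-rings and lattice-ordered rings. The answer is negative in all four cases. There is a totally ordered commutative $\Q$-algebra of dimension $14$ that embeds in no lattice-ordered real algebra, and the free algebra on three generators has a total order with the same property. Both proofs rest on a positivity certificate that remains valid without commutativity or cancellation.

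We also determine exactly which scalars can be adjoined. For ordered fields $K$ and $L$, every ordered $K$-algebra embeds in an ordered $L$-algebra if and only if every real algebraic number in $L$ belongs to $K$. Hence the lattice-ring identities of the $f$-algebras over $K$ determine the algebraic numbers in $K$ and depend on nothing else. For $K=\R$ these identities have no finite basis.
\end{abstract}

\section{Introduction}

A basic step in the study of an ordered algebraic structure is to enlarge it until the real numbers act on it. For ordered abelian groups this is possible by Hahn's embedding theorem, and the same is true of ordered fields (see~\cite{Fuchs}). Neumann~\cite{Neumann} proved that every ordered division ring extends to one that contains $\R$ in its centre. Passing to fractions gives the result for ordered commutative domains and, more generally, for ordered Ore domains.

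These arguments leave out the rings that have no division ring of fractions. Such rings cannot be avoided in equational reasoning. Totally ordered rings generate the variety of $f$-rings of Birkhoff and Pierce~\cite{BP}, and rings with nilpotent elements are needed to generate it~\cite{HI}. Their unit intervals also provide the semantics of {\L}ukasiewicz logic with product~\cite{Montagna,HC}. This leads to the following problem, which to our knowledge has remained open:
\begin{quote}
\emph{Does every totally ordered ring embed in a totally ordered real algebra? Does every $f$-ring embed in a real $f$-algebra?}
\end{quote}
Rational scalars can always be adjoined, so the problem concerns the passage from $\Q$ to $\R$.

In this paper we show that already $\sqrt2$ cannot be adjoined. The obstruction is short. In an ordered real algebra, positive elements $a,b,w$ with $a^2>2b^2$ satisfy $a>\sqrt2\,b$, and therefore $awa\ge 2bwb$. The hypothesis and the conclusion do not mention $\sqrt2$, yet we construct an ordered domain in which the implication fails.

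The \emph{main results} are the following.
\begin{enumerate}[noitemsep,wide,topsep=0pt]
\item For every ordered field $K$ and every real algebraic number $\theta\notin K$, we construct two ordered $K$-algebras to which $\theta$ cannot be adjoined. One is commutative and finite-dimensional (Theorem~\ref{thm:comm}), and the other is a free algebra (Theorem~\ref{thm:free}). This holds even if the larger algebra is only lattice-ordered and has a different identity element, or none.

\item We prove that algebraic numbers are the only obstruction (Theorem~\ref{thm:ext}). This solves the embedding problem for every pair of ordered fields (Theorem~\ref{thm:main}).

\item We show that the commutative unital $f$-rings that embed in $f$-algebras over $K$ form a variety, and we determine all inclusions among these varieties. There are continuum many of them, and the one for $\R$ is not finitely based (Theorem~\ref{thm:var}). We also give an identity in four variables that separates real $f$-algebras from $f$-rings (Proposition~\ref{prop:identity}).
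\end{enumerate}

\textbf{Related Work.}
Henriksen and Isbell~\cite{HI} found ordered commutative rings that violate identities of the ordered field $\R$, and Isbell~\cite{Isbell} showed that the identities of ordered fields have no finite basis. Further examples are studied in~\cite{Evans,Madden} by means of Hion's valuation theory~\cite{Hion}. On the noncommutative side, the ordered semigroup of Chehata~\cite{Chehata} yields an ordered domain that lies in no division ring. Examples built from ordered semigroups can be formed over $\R$ as well as over $\Q$, so they do not answer our question. Other families of varieties of $f$-rings, defined by conditions on the elements between $0$ and $1$, appear in~\cite{MaddenEq}.

Our tools are classical. The certificate of Section~\ref{sec:cert} is the Bernstein expansion of a polar form~\cite{Ramshaw}, and is a representation of the kind given by Handelman's Positivstellensatz~\cite{Handelman}. The proof of Theorem~\ref{thm:ext} uses Hion's multiplication of archimedean classes.

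\textbf{Synopsis.}
Section~\ref{sec:prelim} fixes terminology and reduces lattice-ordered algebras to totally ordered ones. Section~\ref{sec:cert} derives the certificate, and Section~\ref{sec:examples} constructs the two counterexamples. Section~\ref{sec:ext} proves the extension theorem and the classification, which Section~\ref{sec:appl} applies to identities. Section~\ref{sec:concl} lists some remaining questions. Three auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries and Notation}\label{sec:prelim}

Rings are associative, but need not be commutative or unital. A \emph{lattice-ordered ring} is a ring with a translation-invariant lattice order in which products of non-negative elements are non-negative. It is an \emph{ordered ring} if the order is total. It is an \emph{$f$-ring} if $a\wedge b=0$ and $c\ge0$ imply $ca\wedge b=ac\wedge b=0$. We use the theorem of Birkhoff and Pierce~\cite{BP} that the $f$-rings are exactly the subdirect products of ordered rings, and that they form a variety.

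Let $K$ be an ordered field. A \emph{lattice-ordered $K$-algebra} is a $K$-algebra that is a lattice-ordered ring, and in which $ca\ge0$ whenever $0\le c\in K$ and $a\ge0$. \emph{Ordered $K$-algebras} and \emph{$f$-algebras over $K$} are defined in the same way. If $K\subseteq\R$, every positive scalar is bounded by an integer. The kernel of a homomorphism of lattice-ordered rings is then a $K$-subspace, so an $f$-algebra over $K$ is a subdirect product of ordered $K$-algebras.

An \emph{embedding} is an injective map that preserves the ring and lattice operations. Unless we say so, it need not preserve scalars or identity elements.

We write $K^{\alg}$ for the subfield of elements of $K$ that are algebraic over $\Q$. It is archimedean, so it has a unique order-preserving field embedding in $\R$, and we identify it with its image. In particular, the inclusion $L^{\alg}\subseteq K^{\alg}$ makes sense for any two ordered fields. For a real algebraic number $\theta$, the ordered field $K(\theta)$ is formed inside the real closure of $K$.

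Call a unital ordered ring \emph{bounded} if each of its elements lies between two integers.

\begin{lemma}[Reduction to Total Orders]\label{lem:reduce}
Let $k\subseteq\R$ be a number field and $\theta$ a real algebraic number. Let $A$ be a non-zero bounded unital ordered $k$-algebra, and let $P$ be a finite set of positive elements of $A$. Suppose that $A$ embeds in a lattice-ordered $\Q(\theta)$-algebra. Then there is an order-preserving homomorphism of unital $k$-algebras from $A$ to a unital ordered $k(\theta)$-algebra under which all elements of $P$ remain positive.
\end{lemma}

\section{A Sign Certificate}\label{sec:cert}

In this section and the next, we fix an ordered field $K$ and a real algebraic number $\theta\notin K^{\alg}$. Let $q(T)$ be the minimal polynomial of $\theta$ over $K$, multiplied by $\pm1$ so that $q'(\theta)>0$. Its degree $n$ is at least $2$. Its roots are algebraic numbers, so its coefficients generate a number field $k\subseteq K^{\alg}$.

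\smallskip
\textbf{The polar form.}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable. Let $Q\in k[T_1,\dots,T_n]$ be the symmetric multi-affine polynomial with $Q(T,\dots,T)=q(T)$. It is obtained from $q$ by replacing $T^j$ with the $j$th elementary symmetric polynomial divided by $\binom nj$. By symmetry,
\begin{equation}\label{eq:polar}
Q(\theta,\dots,\theta)=0,\qquad
\partial_iQ(\theta,\dots,\theta)=\frac{q'(\theta)}{n}>0\qquad(i=1,\dots,n).
\end{equation}
Fix rationals $r<\theta<s$ such that every $\partial_iQ$ is positive on the real box $[r,s]^n$.

\smallskip
\textbf{Evaluation in a ring.}
Let $F=\sum_Jc_J\prod_{i\in J}T_i$ be multi-affine in $n$ variables. For elements $a,b,w$ of a unital algebra over a field containing the $c_J$, put
\[
F[a,b;w]=\sum_{J}c_J\,m^J_1\cdots m^J_{n-1}\,w\,m^J_n,
\qquad
m^J_i=\begin{cases}a&\text{if }i\in J,\\ b&\text{otherwise.}\end{cases}
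\]
This expression is linear in $F$. If $F=\prod_i(c_iT_i+d_i)$, it is the product of the elements $c_ia+d_ib$ in their natural order, with $w$ inserted before the last one. For example, if $K=\Q$ and $\theta=\sqrt2$, then $Q=T_1T_2-2$ and $Q[a,b;w]=awa-2bwb$.

\begin{lemma}[Sign Lemma]\label{lem:sign}
Let $a,b,w$ be elements of a unital ordered $k(\theta)$-algebra, with $b\ge0$, $w\ge0$ and $rb\le a\le sb$.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item If $Q[a,b;w]>0$ then $a>\theta b$, and if $Q[a,b;w]<0$ then $a<\theta b$.
\item If $ab=ba$ and $Q[a,b;1]\ne0$, then $(a-\theta b)\,b\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the arguments of $Q$ from $\theta$ to $T_i$ one at a time, and using~\eqref{eq:polar}, we get
\[
Q=\sum_{i=1}^n(T_i-\theta)P_i,\qquad
P_i=(\partial_iQ)(T_1,\dots,T_{i-1},\theta,\dots,\theta).
\]
Regard $P_i$ as a multi-affine polynomial in the $n-1$ variables $T_j$ with $j\ne i$. It is positive on $[r,s]^{n-1}$, and it is determined by its values at the vertices of this box. With $\ell_r(T)=(s-T)/(s-r)$ and $\ell_s(T)=(T-r)/(s-r)$, we obtain
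\begin{equation}\label{eq:cert}
Q=\sum_{i=1}^n\ \sum_{v\in\{r,s\}^{n-1}}P_i(v)\,(T_i-\theta)\prod_{j\ne i}\ell_{v_j}(T_j),
\end{equation}
where all coefficients $P_i(v)\in k(\theta)$ are positive.

By~\eqref{eq:cert}, $Q[a,b;w]$ is a linear combination, with positive coefficients, of products of the following kind: one factor is $a-\theta b$, one is $w$, and each of the other $n-1$ factors is $(sb-a)/(s-r)$ or $(a-rb)/(s-r)$. These last two elements lie between $0$ and $b$. Thus $a\ge\theta b$ implies $Q[a,b;w]\ge0$, and $a\le\theta b$ implies $Q[a,b;w]\le0$. Since the order is total, (i) follows.

For (ii), suppose that $(a-\theta b)b=0$. If $0\le c\le b$, then
\[
0\le|a-\theta b|\,c\le|a-\theta b|\,b=0 .
\]
As $n\ge2$, each of the products contains such a factor $c$. Their factors commute when $w=1$, so all the products vanish and $Q[a,b;1]=0$.
\qed\end{proof}

\section{Two Counterexamples}\label{sec:examples}

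The element $Q[a,b;w]$ is defined over $K$, and by Lemma~\ref{lem:sign} its sign predicts the sign of $a-\theta b$ in any extension. We now construct orders whose predictions contradict each other.

\subsubsection*{A Commutative Algebra.}
Let $S$ be the unital $K$-subalgebra of the polynomial ring $K[T,x,z]$ generated by
\[
x,\qquad y=Tx,\qquad z,\qquad u=Tz .
\]
Grade $S$ by the total degree in $x$ and $z$. Its component $S_d$ has as a basis the monomials $T^hx^iz^j$ with $i+j=d$ and $0\le h\le d$. Put
\[
C=S\Big/\bigoplus_{d>n}S_d,\qquad
\bar C=K(\theta)[x,z]\big/(x,z)^{n+1},
\]
and let $\ev\colon C\to\bar C$ be the graded homomorphism given by $T\mapsto\theta$. Since $\theta$ has degree $n$ over $K$, the kernel $N$ of $\ev$ lies in degree $n$, and has the basis $q(T)x^iz^j$ with $i+j=n$.

List the monomials of $\bar C$ by increasing degree, and within each degree by increasing exponent of $z$:
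\[
1,\ x,\ z,\ x^2,\ xz,\ z^2,\ \dots
\]
Give a non-zero element of $\bar C$ the sign of its first non-zero coefficient. Next, order $N$ as a $K$-vector space so that
\begin{equation}\label{eq:N}
q(T)x^n>0>q(T)z^n .
\end{equation}
For instance, replace the basis element $q(T)z^n$ by its negative and use a lexicographic order. Finally, declare $f\in C$ \emph{positive} if $\ev(f)>0$, or if $f$ is a positive element of $N$.

\begin{theorem}[Commutative Counterexample]\label{thm:comm}
With this order, $C$ is a finite-dimensional commutative unital ordered $K$-algebra. It embeds in no lattice-ordered $\Q(\theta)$-algebra.
\end{theorem}

\begin{proof}
The definition makes $C$ a totally ordered $K$-vector space. Let $f,g>0$, and let $d,d'$ be the least degrees of their non-zero components. If $d+d'>n$, then $fg=0$. So assume $d+d'\le n$.
\begin{itemize}[noitemsep,topsep=2pt]
\item Suppose $f,g\notin N$. As $N$ lies in the top degree, $\ev(f)$ and $\ev(g)$ also have least degrees $d$ and $d'$. The first term of $\ev(fg)$ is then the product of their first terms, so $fg>0$.
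\item Suppose $f\in N$; the case $g\in N$ is symmetric. Then $d=n$ and $d'=0$. Thus $g$ has a positive constant term $c\in K$, and $fg=cf>0$.
\end{itemize}
Hence $C$ is an ordered $K$-algebra. Since $Q[y,x;1]=q(T)x^n$ and $Q[u,z;1]=q(T)z^n$, the following relations hold in $C$:
\begin{equation}\label{eq:C}
\begin{gathered}
0\le z\le x,\qquad rx\le y\le sx,\qquad rz\le u\le sz,\qquad yz=ux,\\
Q[y,x;1]>0>Q[u,z;1].
\end{gathered}
\end{equation}

Suppose that $C$ embeds in a lattice-ordered $\Q(\theta)$-algebra. Every element of $C$ with zero constant term lies between $-1$ and $1$, so the unital $k$-subalgebra generated by $x,y,z,u$ is bounded. By Lemma~\ref{lem:reduce}, the system~\eqref{eq:C} has a solution in commuting elements of a unital ordered $k(\theta)$-algebra. For this solution, Lemma~\ref{lem:sign} gives
\[
y-\theta x>0,\qquad \theta z-u>0,\qquad (\theta z-u)z\ne0 .
\]
Therefore
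\[
0=yz-ux=(y-\theta x)z+(\theta z-u)x\ \ge\ (\theta z-u)z\ >\ 0,
\]
which is a contradiction.
\qed\end{proof}

For $K=\Q$ and $\theta=\sqrt2$, the algebra $C$ has dimension $1+4+9=14$, and \eqref{eq:N} reads $y^2>2x^2$ and $u^2<2z^2$.

\subsubsection*{A Domain.}
A commutative counterexample must have zero divisors. A noncommutative one need not. Let $D=K\langle a,b,w\rangle$ be the free unital algebra on three generators.

The \emph{shape} of a word in $a,b,w$ is the word obtained by replacing each $a$ and each $b$ with a new letter $*$. Let $D_\sigma$ be the span of the words of shape $\sigma$. Then $D=\bigoplus_\sigma D_\sigma$ and $D_\sigma D_\tau\subseteq D_{\sigma\tau}$.

Suppose that $\sigma$ has $m$ stars. We identify $D_\sigma$ with the space of multi-affine polynomials in $K[T_1,\dots,T_m]$. A word corresponds to the product of those $T_i$ for which the $i$th star is filled by $a$. The product of $f\in D_\sigma$ and $g\in D_\tau$ then corresponds to
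\begin{equation}\label{eq:concat}
f(T_1,\dots,T_m)\,g(T_{m+1},\dots,T_{m+m'}),
\end{equation}
where $m'$ is the number of stars in $\tau$.

Put $\chi_i=-1$ if the $i$th star of $\sigma$ is immediately preceded by $w$, and $\chi_i=1$ otherwise. For $0\ne f\in D_\sigma$, expand
\begin{equation}\label{eq:expand}
f(\theta+\chi_1\e_1,\dots,\theta+\chi_m\e_m)\in K(\theta)[\e_1,\dots,\e_m].
\end{equation}
The \emph{leading exponent} of $f$ is the lexicographically least vector in $\{0,1\}^m$ that occurs as an exponent in~\eqref{eq:expand}, first coordinates being compared first. Let $\lc(f)\in K(\theta)$ be its coefficient. If $m=0$, then $f$ is identified with a scalar, and $\lc(f)$ is that scalar.

The signs $\chi_i$ depend on the context of a star, and concatenation can change this context. The next lemma shows that the change never affects a leading coefficient.

\begin{lemma}\label{lem:lc}
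For non-zero $f\in D_\sigma$ and $g\in D_\tau$, we have $\lc(fg)=\lc(f)\lc(g)$.
\end{lemma}

\begin{proof}
Suppose first that $\tau$ has at least one star. Write $g=g_0+T_1g_1$, where $g_0$ and $g_1$ have coefficients in $K$ and do not involve $T_1$. Since $\theta\notin K$ and $g\ne0$, we have $g_0+\theta g_1\ne0$. Hence the expansion of $g$ does not vanish at $\e_1=0$, and the leading exponent of $g$ has first coordinate $0$. It follows that changing the sign $\chi_1$ changes neither the leading exponent nor the leading coefficient of $g$.

In $\sigma\tau$, every star has the sign that it has in $\sigma$ or in $\tau$, except possibly the first star of $\tau$. By the preceding paragraph this exception has no effect, and it does not arise if $\tau$ has no stars. The two factors in~\eqref{eq:concat} involve disjoint sets of variables. So the leading exponent of $fg$ is the concatenation of those of $f$ and $g$, and its coefficient is $\lc(f)\lc(g)$.
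\qed\end{proof}

Order the shapes by length, and shapes of equal length lexicographically. This order is strictly preserved by concatenation on either side. Declare a non-zero $f\in D$ \emph{positive} if its non-zero component of least shape has a positive leading coefficient.

\begin{theorem}[Counterexample without Zero Divisors]\label{thm:free}
With this order, $D=K\langle a,b,w\rangle$ is an ordered $K$-algebra. It embeds in no lattice-ordered $\Q(\theta)$-algebra.
\end{theorem}

\begin{proof}
The expansion~\eqref{eq:expand} is injective and $K$-linear, so the lexicographic definition makes $D$ a totally ordered $K$-vector space. The component of least shape of a product is the product of the components of least shape of its factors. By Lemma~\ref{lem:lc}, products of positive elements are positive.

The elements $b$, $w$, $a-rb$ and $sb-a$ have leading coefficients $1$, $1$, $\theta-r$ and $s-\theta$, so they are positive. The elements $Q[a,b;1]$ and $Q[a,b;w]$ have shapes $*^n$ and $*^{n-1}w\,*$, and both correspond to the polynomial $Q$. By~\eqref{eq:polar}, both have leading exponent $(0,\dots,0,1)$ and leading coefficient $\chi_nq'(\theta)/n$. Now $\chi_n=1$ for the first shape and $\chi_n=-1$ for the second. Thus
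\begin{equation}\label{eq:D}
b\ge0,\quad w\ge0,\quad rb\le a\le sb,\quad Q[a,b;1]>0>Q[a,b;w].
\end{equation}

Suppose that $D$ embeds in a lattice-ordered $\Q(\theta)$-algebra. The empty shape is the least one, so the subalgebra $k\langle a,b,w\rangle$ is bounded. By Lemma~\ref{lem:reduce}, the system~\eqref{eq:D} has a solution in a unital ordered $k(\theta)$-algebra. Lemma~\ref{lem:sign}(i) then gives both $a>\theta b$ and $a<\theta b$, a contradiction.
\qed\end{proof}

\section{Extension and Non-extension of Scalars}\label{sec:ext}

We now show that a field can always be adjoined when it brings no new algebraic numbers. The idea is to place the new scalars in general position with respect to all the real ratios that occur in the ring, so that no leading terms cancel.

Let $k\subseteq\R$ be a field and $A$ an ordered $k$-algebra. Two non-zero elements of $A$ are in the same \emph{archimedean class} if the absolute value of each is bounded by an integer multiple of the absolute value of the other. The classes are totally ordered by magnitude. For a class $\gamma$, let $A_{\le\gamma}$ and $A_{<\gamma}$ consist of $0$ and the elements of class $\le\gamma$ and $<\gamma$, respectively. These are convex $k$-subspaces. Choose a positive element $a_\gamma$ in each class, and define
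\[
\varphi_\gamma\colon A_{\le\gamma}\to\R,\qquad
\varphi_\gamma(a)=\sup\{p\in\Q: pa_\gamma\le a\}.
\]
This is H\"older's map. It is order-preserving and $k$-linear, and its kernel is $A_{<\gamma}$. The following fact goes back to Hion~\cite{Hion}.

\begin{lemma}\label{lem:hion}
Let $\gamma,\delta$ be archimedean classes. Either $A_{\le\gamma}A_{\le\delta}=0$, or there are a class $\eta$ and a real number $\kappa>0$ such that, for all $a\in A_{\le\gamma}$ and $b\in A_{\le\delta}$,
\[
ab\in A_{\le\eta}\qquad\text{and}\qquad
\varphi_\eta(ab)=\kappa\,\varphi_\gamma(a)\,\varphi_\delta(b).
\]
\end{lemma}

General position is provided by the next lemma.

\begin{lemma}\label{lem:generic}
Let $M$ be an ordered field that is finitely generated over $k=M^{\alg}$, and let $c_1,\dots,c_m\in M$ be positive. Let $F$ be a countable field with $k\subseteq F\subseteq\R$. Then there is a $k$-linear field embedding $\iota\colon M\to\R$ such that all $\iota(c_i)$ are positive, and $\iota(M)$ and $F$ are linearly disjoint over $k$.
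\end{lemma}

\begin{theorem}[Extension]\label{thm:ext}
Let $L$ be an ordered field. Every ordered $L^{\alg}$-algebra $A$ embeds in an ordered $L$-algebra $B$. If $A$ is commutative, or has no zero divisors, then $B$ can be chosen with the same properties. If $A$ is unital, then $B$ and the embedding can be chosen unital.
\end{theorem}

\begin{proof}
Put $k=L^{\alg}$. Consider the first-order theory of ordered $L$-algebras, with one unary function symbol for each scalar. Add to it the diagram of $A$, and the axioms for those of the additional properties that $A$ has. By compactness, it suffices to satisfy each finite part of this theory.

A finite part involves only a countable $k$-subalgebra of $A$ and a subfield $M\subseteq L$ that is finitely generated over $k$. Moreover, it requires multiplication by a positive scalar to preserve the order for only finitely many scalars $c_1,\dots,c_m\in M$. So we may assume that $A$ is countable. We must extend its order to a ring order on $A\otimes_kM$ that is preserved by $c_1,\dots,c_m$.

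Let $F\subseteq\R$ be the field generated by $k$ and the images of all the maps $\varphi_\gamma$. It is countable. Take $\iota$ as in Lemma~\ref{lem:generic}, and define
\[
\Phi_\gamma\colon A_{\le\gamma}\otimes_kM\to\R,\qquad
\Phi_\gamma(a\otimes c)=\varphi_\gamma(a)\,\iota(c).
\]
Let $(e_i)$ be a basis of $M$ over $k$. The numbers $\iota(e_i)$ are linearly independent over $F$. Hence $\Phi_\gamma(\sum_ia_i\otimes e_i)=0$ holds exactly when $\varphi_\gamma(a_i)=0$ for all $i$, that is,
\begin{equation}\label{eq:kernel}
\ker\Phi_\gamma=A_{<\gamma}\otimes_kM .
\end{equation}
For a non-zero $t=\sum_ia_i\otimes e_i$, call the largest class of the non-zero $a_i$ the \emph{class} of $t$. By~\eqref{eq:kernel}, it is the unique $\gamma$ for which $\Phi_\gamma(t)$ is defined and non-zero. Give $t$ the sign of $\Phi_\gamma(t)$. This extends the order of $A$.

Let $t,t'$ be positive, of classes $\gamma,\delta$. Applying $\Phi_{\max(\gamma,\delta)}$ shows that $t+t'$ is positive. By Lemma~\ref{lem:hion} and bilinearity, either $tt'=0$ or
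\[
\Phi_\eta(tt')=\kappa\,\Phi_\gamma(t)\,\Phi_\delta(t')>0 .
\]
Finally, $\Phi_\gamma(c_it)=\iota(c_i)\Phi_\gamma(t)>0$. So the order is as required.

Commutativity and the identity element pass to $A\otimes_kM$. If $A$ has no zero divisors, then the first alternative of Lemma~\ref{lem:hion} never occurs, so $A\otimes_kM$ has no zero divisors either.
\qed\end{proof}

Together with Section~\ref{sec:examples}, this gives the full solution of the embedding problem.

\begin{theorem}[Classification]\label{thm:main}
For ordered fields $K$ and $L$, the following are equivalent.
\begin{enumerate}[label=(\arabic*),noitemsep,topsep=2pt]
\item $L^{\alg}\subseteq K^{\alg}$.
\item Every ordered $K$-algebra embeds in an ordered $L$-algebra.
\item Every $f$-algebra over $K$ embeds in an $f$-algebra over $L$.
\item Every finite-dimensional commutative unital ordered $K$-algebra embeds in a lattice-ordered $L$-algebra.
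\item Every ordered $K$-algebra without zero divisors embeds in a lattice-ordered $L$-algebra.
\end{enumerate}
In particular, real scalars can be adjoined to all ordered $K$-algebras if and only if $K$ contains every real algebraic number.
\end{theorem}

\begin{proof}
Assume (1), so that every $K$-algebra is an $L^{\alg}$-algebra. Then (2) is Theorem~\ref{thm:ext}. For (3), write the algebra as a subdirect product of ordered $L^{\alg}$-algebras, and apply Theorem~\ref{thm:ext} to each factor. Each of (2) and (3) implies both (4) and (5).

If (1) fails, choose $\theta\in L^{\alg}\setminus K^{\alg}$. Every lattice-ordered $L$-algebra is a lattice-ordered $\Q(\theta)$-algebra. So (4) fails by Theorem~\ref{thm:comm}, and (5) fails by Theorem~\ref{thm:free}.
\qed\end{proof}

\section{Applications: Identities of $f$-Rings}\label{sec:appl}

In this section, all rings are commutative and unital, and homomorphisms preserve the identity. \emph{Identities} are written in the language $0,1,+,-,\cdot,\vee,\wedge$, which has no symbols for scalars.

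\smallskip
\textbf{Varieties.}
All ordered fields satisfy the same identities~\cite{HI}. The situation is different for algebras over them. Let $\V_K$ be the class of $f$-rings that embed in some $f$-algebra over the ordered field $K$. Thus $\V_\Q$ is the class of all $f$-rings.

\begin{theorem}\label{thm:var}
Let $K$ and $L$ be ordered fields.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item $\V_K$ is the variety defined by the identities of the $f$-algebras over $K$.
\item $\V_K\subseteq\V_L$ if and only if $L^{\alg}\subseteq K^{\alg}$. In particular, there are $2^{\aleph_0}$ varieties between $\V_\R$ and $\V_\Q$.
\item If $K^{\alg}$ has infinite degree over $\Q$, then $\V_K$ is not finitely based. In particular, $\V_\R$ is not finitely based.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). The equivalence is proved as in Theorem~\ref{thm:main}, using the commutative unital case of Theorem~\ref{thm:ext} in one direction and Theorem~\ref{thm:comm} in the other. The fields $\Q(\sqrt p:p\in X)$, where $X$ ranges over the sets of primes, are pairwise distinct. They give $2^{\aleph_0}$ distinct classes, which are varieties by (i). There cannot be more varieties, since the language is countable.

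(i) By the equivalence in (ii), $\V_K=\V_{K^{\alg}}$, so we may assume $K\subseteq\R$. The class $\V_K$ is closed under subalgebras and products. By Birkhoff's variety theorem, it remains to show that it is closed under quotients. Let $A$ be a sub-$f$-ring of an $f$-algebra $B$ over $K$, and let $J$ be the kernel of a homomorphism defined on $A$. Put
\[
B'=\{b\in B:|b|\le a\text{ for some }a\in A\},\qquad
J'=\{b\in B:|b|\le a\text{ for some }a\in J\}.
\]
Both sets are $K$-subspaces, because $K$ is archimedean. Moreover, $B'$ is an $f$-algebra over $K$, the set $J'$ is an ideal and a convex sublattice of $B'$, and $J'\cap A=J$. Hence $A/J$ embeds in the $f$-algebra $B'/J'$.

(iii) Let $F$ range over the number fields contained in $K^{\alg}$. Each finite set of axioms for $f$-algebras over $K^{\alg}$ mentions scalars from only one such $F$. By compactness, applied with the diagram of a given $f$-ring, we get $\V_K=\bigcap_F\V_F$. Suppose that $\V_K$ has a finite basis. By compactness again, this basis follows from the identities of finitely many varieties $\V_{F_1},\dots,\V_{F_m}$. It therefore holds in $\V_F$, where $F$ is the compositum of the $F_i$. Then $\V_F\subseteq\V_K$, and (ii) gives $K^{\alg}\subseteq F$, a contradiction.
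\qed\end{proof}

\textbf{An explicit identity.}
For $\theta=\sqrt2$, the obstruction of Theorem~\ref{thm:comm} takes a simple form. Write $a^+=a\vee0$.

\begin{proposition}\label{prop:identity}
In every real $f$-algebra, elements with $0\le z\le x$ and $y,u\ge0$ satisfy
\begin{equation}\label{eq:identity}
(y^2-2x^2)\wedge(2z^2-u^2)\ \le\ 3\,(yz-ux)^+ .
\end{equation}
This fails in an ordered $\Q$-algebra of dimension $14$.
\end{proposition}

\begin{proof}
It suffices to prove~\eqref{eq:identity} in an ordered real algebra, when its left-hand side is positive. Then $y>\sqrt2\,x$ and $u<\sqrt2\,z$. In particular $\sqrt2\,z+u\le3x$, and so
\[
2z^2-u^2\le3(\sqrt2\,z-u)x\le3\big((y-\sqrt2\,x)z+(\sqrt2\,z-u)x\big)=3(yz-ux).
\]
In the algebra $C$ of Theorem~\ref{thm:comm} for $K=\Q$ and $\theta=\sqrt2$, the left-hand side of~\eqref{eq:identity} is positive and the right-hand side is $0$.
\qed\end{proof}

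Substituting $|x|$, $|y|$, $|x|\wedge|z|$, $|u|$ for $x,y,z,u$ removes the side conditions, so \eqref{eq:identity} amounts to an identity in four variables.

\section{Conclusions}\label{sec:concl}

Neumann's embedding theorem extends neither to ordered commutative rings nor to ordered domains. Both failures come from algebraic numbers alone. Any real algebraic number missing from the field of scalars gives a counterexample of each kind, and any ordered field that brings no new algebraic numbers can be adjoined. As a result, identities with integer coefficients can tell which algebraic numbers are available as scalars.

Two questions remain. Theorem~\ref{thm:var} does not say whether $\V_F$ is finitely based for a real number field $F\ne\Q$. We also do not know whether systems of the form~\eqref{eq:D}, with a separating element allowed between any two adjacent factors, account for all the obstructions in ordered domains.

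\appendix

\section{Proofs of the Auxiliary Lemmas}\label{app}

\begin{proof}[of Lemma~\ref{lem:reduce}]
Regard $A$ as a subring of a lattice-ordered $\Q(\theta)$-algebra $B$, and let $e$ be the identity of $A$. It is a positive idempotent of $B$. The set
\[
B_1=\{b\in eBe: -je\le b\le je\text{ for some positive integer }j\}
\]
is a $\Q(\theta)$-algebra with identity $e$. It contains $A$, because $A$ is bounded.

We claim that $B_1$, with the order induced from $B$, is an $f$-algebra. For $b,b'\in B_1$, the element $e(b\vee b')e$ lies in $B_1$, and it is above both $ebe=b$ and $eb'e=b'$. Any upper bound $c\in B_1$ of $b$ and $b'$ satisfies $c=ece\ge e(b\vee b')e$. So $B_1$ is lattice-ordered. Now compute meets in $B_1$, and suppose that $b\wedge b'=0$ and $0\le c\le je$. Then $0\le cb\wedge b'\le jb\wedge jb'=0$, and likewise $bc\wedge b'=0$. This proves the claim.

Let $p$ be the least element of $P\cup\{e\}$. As $B_1$ is a subdirect product of ordered $\Q(\theta)$-algebras, there is an order-preserving homomorphism $\pi$ of $B_1$ onto such an algebra $B_2$ with $\pi(p)>0$. Then $\pi$ is positive on all of $P$, and $B_2$ has the identity $\pi(e)\ne0$.

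The ring $B_2$ contains ordered copies of the fields $k$ and $\Q(\theta)$, the second of them in its centre. The subring $E$ that they generate is a quotient of $k\otimes_\Q\Q(\theta)$, and hence a finite product of number fields. A unital ordered ring has no idempotents other than $0$ and $1$. Indeed, idempotents are squares, so they are non-negative; and if $i$ is the smaller of two complementary idempotents, then $i=i^2\le i(1-i)=0$. Thus $E$ is an ordered number field. Its order-preserving embedding in $\R$ restricts to the inclusions of $k$ and $\Q(\theta)$, by uniqueness of such embeddings. So $E$ is the ordered field $k(\theta)$.

Finally, $E$ commutes with $\pi(A)$. The subring of $B_2$ generated by $E$ and $\pi(A)$ is therefore a unital ordered $k(\theta)$-algebra, and the restriction of $\pi$ to $A$ is the required homomorphism.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:hion}]
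Let $a\in A_{\le\gamma}$ and $b\in A_{\le\delta}$. Then $|ab|$ is at most an integer multiple of $a_\gamma a_\delta$. If $a_\gamma a_\delta=0$, the first alternative holds. Otherwise, let $\eta$ be the class of $a_\gamma a_\delta$ and put $\kappa=\varphi_\eta(a_\gamma a_\delta)>0$. Then $ab\in A_{\le\eta}$.

To prove the formula, we may assume $a,b\ge0$. Choose non-negative rationals with
\[
p_1a_\gamma\le a\le p_2a_\gamma,\qquad p_3a_\delta\le b\le p_4a_\delta .
\]
Multiplying these inequalities and applying $\varphi_\eta$ gives $\kappa p_1p_3\le\varphi_\eta(ab)\le\kappa p_2p_4$. We can take $p_1,p_2$ arbitrarily close to $\varphi_\gamma(a)$, and $p_3,p_4$ arbitrarily close to $\varphi_\delta(b)$. The formula follows.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:generic}]
We use two standard facts. The first is Tarski's transfer principle~\cite{BCR}: if a finite system of polynomial equations and inequalities over an ordered field is solvable in one real closed ordered extension, then it is solvable in all of them. The second is that two extensions of a field $k$ that are algebraically independent over $k$ are linearly disjoint over $k$, provided that one of them is regular~\cite[Ch.~VIII, \S4]{Lang}. The extension $M/k$ is regular, because the characteristic is zero and $k$ is algebraically closed in $M$.

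Write $M=k(t_1,\dots,t_d)(\xi)$, where $t=(t_1,\dots,t_d)$ is a transcendence basis. Let $f\in k[X_1,\dots,X_d,Y]$ be obtained from the minimal polynomial of $\xi$ over $k(t)$ by clearing denominators. After multiplying each $c_i$ by a non-zero square, which does not affect its sign in any field order, we may assume that $c_i=g_i(t,\xi)$ with $g_i\in k[X_1,\dots,X_d,Y]$. The system
\[
f=0,\qquad \partial f/\partial Y\ne0,\qquad g_1>0,\ \dots,\ g_m>0
\]
has the solution $(t,\xi)$ in $M$, and hence it has a solution in $\R$. By the implicit function theorem, the first $d$ coordinates of its real solutions cover a non-empty open subset of $\R^d$. As $F$ is countable, there is a real solution $(t',\xi')$ whose coordinates $t'_1,\dots,t'_d$ are algebraically independent over $F$.

The assignment $t\mapsto t'$, $\xi\mapsto\xi'$ defines a $k$-linear field embedding $\iota\colon M\to\R$ with $\iota(c_i)>0$ for all $i$. The fields $\iota(M)$ and $F$ are algebraically independent over $k$, and so they are linearly disjoint over $k$.
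\qed\end{proof}

\end{document}
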